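# The rational cohomology of $\mathcal M_3[2]$ and $\mathcal A_3[2]$, and of the moduli spaces of spin and Prym curves of genus three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rational cohomology of the moduli spaces of genus three curves and of principally polarized abelian threefolds with full level two structure, together with the weights and the action of $\mathrm{Sp}_6(\mathbb F_2)$. This gives the rational cohomology of the level two mapping class group in genus three and of the level two congruence subgroup of $\mathrm{Sp}_6(\mathbb Z)$. As a special case, Tommasi's computation for plane quartics with an odd theta characteristic is extended to all odd spin, even spin and Prym curves of genus three.

## 1. Introduction

All moduli spaces are coarse moduli spaces over $\mathbb C$, and cohomology has rational coefficients. Let $V=\mathbb F_2^6$ with its symplectic form $u\cdot v$, and let $G=\mathrm{Sp}(V)$. The group $G$ acts on $\mathcal M_3[2]$ and $\mathcal A_3[2]$. It preserves the decomposition
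$$\mathcal M_3[2]=\mathcal Q[2]\sqcup\mathcal H_3[2]$$
into plane quartics and hyperelliptic curves. Irreducible representations of $G$ are denoted by their dimension and a letter, as in [BB].

### Previous results

Tommasi [T] proved that the moduli space $\mathcal Q^-$ of smooth plane quartics with an odd theta characteristic has
$$H^0=\mathbb Q,\qquad H^5=\mathbb Q(-5),\qquad H^6=\mathbb Q(-6)^2,$$
and no other cohomology. The strongest related results known to me are the following.

* Bergvall [B1] computed $H^*(\mathcal Q[2])$ and $H^*(\mathcal H_3[2])$ as representations of $G$. Taking invariants gives Tommasi's theorem and its analogues for other structures on quartics [B2].
* Bergström and Bergvall [BB] computed the cohomology of the two strata of decomposable threefolds. They deduced the equivariant weighted *Euler characteristic* of $\mathcal A_3[2]$.
* Fullarton and Putman [FP, Theorem A] proved a general lower bound in the top degree. It gives $\dim H^7(\mathcal M_3[2])\ge |G|/(3\cdot 63)=7680$. (A table in the arXiv version prints 11520 for this case; the formula in their theorem gives 7680.)
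* The $G$-invariant parts $H^*(\mathcal M_3)$ and $H^*(\mathcal A_3)$ are due to Looijenga [L] and Hain [H].

So the cohomology of each stratum is known. To my knowledge the maps connecting the strata, and hence the cohomology of $\mathcal M_3[2]$ and $\mathcal A_3[2]$, have not been determined. We determine both.

### New results

Let $\Pi$ be the permutation representation of $G$ on the 135 Lagrangian subspaces of $V$.

**Theorem A.** *The residue map $H^k(\mathcal Q[2])\to H^{k-1}(\mathcal H_3[2])(-1)$ is injective for $1\le k\le5$, and has kernel $\Pi(-6)$ for $k=6$. The Poincaré polynomial of $\mathcal M_3[2]$ is*
$$1+t^2+230\,t^3+2095\,t^4+7706\,t^5+12799\,t^6+7680\,t^7 .$$
*All cup products of classes of positive degree vanish. The nonzero weight-graded pieces of $H^k(\mathcal M_3[2])$ are as follows.*

| $k$ | type | dimension | representation of $G$ |
|---|---|---|---|
| 0 | $\mathbb Q(0)$ | 1 | 1a |
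| 2 | $\mathbb Q(-1)$ | 1 | 1a |
| 3 | $\mathbb Q(-2)$ | 230 | 27a + 35b + 168a |
| 4 | $\mathbb Q(-3)$ | 2095 | 168a + 210a + 405a + 512a + 2(120a + 280b) |
| 5 | $\mathbb Q(-4)$ | 7706 | 21a + 105b + 105c + 120a + 168a + 210b + 216a + 315a + 336a + 2(189a + 210a + 280b + 378a + 420a) + 3(512a) + 4(405a) |
| 6 | $\mathbb Q(-5)$ | 12664 | 70a + 84a + 105b + 105c + 120a + 189b + 189c + 216a + 2(168a + 189a + 210a + 210b + 280b + 315a) + 3(280a + 336a + 378a) + 4(405a + 420a) + 5(512a) |
| 6 | $\mathbb Q(-6)$ | 135 | 1a + 15a + 35b + 84a |
| 7 | $\mathbb Q(-6)$ | 7680 | 105a + 120a + 168a + 189a + 189b + 189c + 210a + 210b + 216a + 280a + 2(280b + 315a + 336a + 378a + 405a + 420a) + 3(512a) |

In particular, the Fullarton–Putman bound is attained in genus three and level two.

**Theorem B.** *The Poincaré polynomial of $\mathcal A_3[2]$ is*
$$1+t^2+106\,t^4+482\,t^5+556\,t^6+62\,t^7+568\,t^8+512\,t^9 .$$
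*The nonzero weight-graded pieces of $H^k(\mathcal A_3[2])$ are as follows.*

| $k$ | type | dimension | representation of $G$ |
|---|---|---|---|
| 0 | $\mathbb Q(0)$ | 1 | 1a |
| 2 | $\mathbb Q(-1)$ | 1 | 1a |
| 4 | $\mathbb Q(-2)$ | 106 | 1a + 105b |
| 5 | $\mathbb Q(-3)$ | 482 | 27a + 35b + 210a + 210b |
| 6 | $\mathbb Q(-3)$ | 1 | 1a |
| 6 | $\mathbb Q(-4)$ | 420 | 420a |
| 6 | $\mathbb Q(-6)$ | 135 | 1a + 15a + 35b + 84a |
| 7 | $\mathbb Q(-4)$ | 62 | 27a + 35b |
| 8 | $\mathbb Q(-5)$ | 568 | 120a + 168a + 280b |
| 9 | $\mathbb Q(-6)$ | 512 | 512a |

Taking invariants gives the cohomology of the quotient of either space by any subgroup of $G$. Let $\mathcal S_3^-$, $\mathcal S_3^+$ and $\mathcal R_3$ be the moduli spaces of smooth genus three curves with, respectively, an odd theta characteristic, an even theta characteristic, and a nonzero 2-torsion point of the Jacobian.

**Corollary C.** *The nonzero cohomology groups of these spaces are:*

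| | $H^0$ | $H^2$ | $H^3$ | $H^6$ |
|---|---|---|---|---|
| $\mathcal S_3^-$ | $\mathbb Q$ | $\mathbb Q(-1)$ | $\mathbb Q(-2)$ | $\mathbb Q(-6)$ |
| $\mathcal S_3^+$ | $\mathbb Q$ | $\mathbb Q(-1)$ | $\mathbb Q(-2)$ | $\mathbb Q(-6)^2$ |
| $\mathcal R_3$ | $\mathbb Q$ | $\mathbb Q(-1)$ | $\mathbb Q(-2)^2$ | $\mathbb Q(-6)^2$ |

Thus Tommasi's class in $H^5(\mathcal Q^-)$ does not extend over the hyperelliptic divisor, and exactly one line in $H^6(\mathcal Q^-)$ does.

### Method

In each weight, the cohomology of $\mathcal A_3[2]$ is computed by a complex with four known terms (§2). We control the beginning of this complex by restricting to the zero-dimensional cusps of the Satake compactification (§§3–4). We identify its last cohomology group with the homology of a truncated Tits building (§5). Euler characteristics then give the rest (§6). The tables of [B1] and [BB] are used as input.

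## 2. The weight complexes

By a *plane* we mean a two-dimensional nondegenerate symplectic space over $\mathbb F_2$. A *splitting* of a symplectic space is an unordered orthogonal decomposition into planes. The space $V$ has 336 planes and 1120 splittings.

For a plane $P$, let $Y_P\cong\mathcal M_{0,4}$ be the moduli space of elliptic curves with 2-torsion identified with $P$. For a four-dimensional symplectic space $W$, let $A_W\cong\mathcal A_2[2]$ be the analogous space of abelian surfaces. Let $M_W\cong\mathcal M_{0,6}$ be its open subset of Jacobians.

The Torelli map identifies $\mathcal M_3[2]$ with the indecomposable locus in $\mathcal A_3[2]$. So $\mathcal A_3[2]$ has a stratification with $X_c$ of codimension $c$:
$$X_0=\mathcal Q[2],\quad X_1=\mathcal H_3[2],\quad X_2=\bigsqcup_{P\subset V}Y_P\times M_{P^\perp},\quad X_3=\bigsqcup_{V=P_1\oplus P_2\oplus P_3}Y_{P_1}\times Y_{P_2}\times Y_{P_3}.$$

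**Known input** ([B1], [BB]). Each $H^m(X_c)$ is pure of type $(m,m)$. Its decomposition under $G$ is tabulated in [BB, §7].

Put $K_j^c=H^{j-c}(X_c)(-c)$, which is pure of type $(j,j)$, and put $e_j=\sum_c(-1)^c\dim K^c_j$. The dimensions are:

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $K_j^0$ | 1 | 35 | 490 | 3485 | 13174 | 24920 | 18375 |
| $K_j^1$ | 0 | 36 | 720 | 5580 | 20880 | 37584 | 25920 |
| $K_j^2$ | 0 | 0 | 336 | 3696 | 14784 | 25536 | 16128 |
| $K_j^3$ | 0 | 0 | 0 | 1120 | 6720 | 13440 | 8960 |
| $e_j$ | 1 | −1 | 106 | 481 | 358 | −568 | −377 |

**Lemma 2.1.** *The boundary maps in Borel–Moore homology make $K_j^0\to K_j^1\to K_j^2\to K_j^3$ a complex $K_j$ of $G$-modules, and*
$$\mathrm{Gr}^W_{2j}H^{j+c}(\mathcal A_3[2])\cong H^c(K_j).$$
*There are no other weight-graded pieces. The same holds for $\mathcal M_3[2]$ with the two-term complex $K_j^0\to K_j^1$.*

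*Proof.* Consider the Borel–Moore spectral sequence of the stratification. The strata and the total space have at most finite quotient singularities. By Poincaré duality we obtain a spectral sequence of mixed Hodge structures converging to $H^k(\mathcal A_3[2])$, whose first page has the terms $H^{k-2c}(X_c)(-c)$.

The term $(c,k)$ has weight $2(k-c)$, and $d_r$ maps it to the term $(c+r,k+1)$. Hence $d_r=0$ for $r\ge2$. The same argument applies to $X_0\cup X_1$. ∎

## 3. The level two subgroup of $\mathrm{SL}_3(\mathbb Z)$

Let $\Delta=\ker(\mathrm{SL}_3(\mathbb Z)\to\mathrm{SL}_3(\mathbb F_2))$ and $N_j=\bigwedge^j(\mathrm{Sym}^2\mathbb Q^3)^*$.

**Lemma 3.1.**

1. $H^0(\Delta,N_j)=0$ for $1\le j\le5$.
2. $H^1(\Delta,N_j)=0$ for all $j$.
3. $H^2(\Delta,N_j)=0$ for $j=5,6$.

*Proof.* (1) The group $\Delta$ is Zariski dense in $\mathrm{SL}_3$. The centre of $\mathrm{SL}_3(\mathbb C)$ acts on $N_j\otimes\mathbb C$ by a nontrivial character unless $3\mid j$. The representation $N_3$ is the sum of two irreducible representations of dimension 10.

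(2) A finite index subgroup of $\mathrm{SL}_3(\mathbb Z)$ has vanishing $H^1$ with coefficients in every finite-dimensional rational representation [BMS, §16].

(3) As representations of $\mathrm{SL}_3$ we have $N_6\cong\mathbb Q$ and $N_5\cong\mathrm{Sym}^2\mathbb Q^3$. Write $h^i(N)=\dim H^i(\Delta,N)$. This vanishes for $i>3$ by [BS]. We compute the Euler characteristic and then bound $h^3$.

*The Euler characteristic.* Brown's formula [Br] (see [Ho] for the version with coefficients) states that
$$\sum_i(-1)^ih^i(N)=\sum_{[T]}\chi(Z_\Delta(T))\,\mathrm{tr}(T^{-1}\mid N).$$
The sum is over conjugacy classes of elements of finite order, $Z_\Delta(T)$ is the centralizer, and $\chi$ is the orbifold Euler characteristic. The identity contributes zero because $\chi(\mathrm{SL}_3(\mathbb Z))=0$.

Let $T\in\Delta$ be nontrivial of finite order. Then $T^2\equiv1\pmod 4$, so $T^2=1$ by Minkowski's lemma. Since $(1+T)/2$ is an integral idempotent, $T$ is conjugate in $\mathrm{SL}_3(\mathbb Z)$ to $\mathrm{diag}(1,-1,-1)$.

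The centralizer of this matrix in $\mathrm{SL}_3(\mathbb Z)$ is $\mathrm{GL}_2(\mathbb Z)$, and its image modulo 2 has order 6. So there are $168/6=28$ such classes in $\Delta$, each with $\chi(Z_\Delta(T))=6\cdot(-1/24)=-1/4$. The traces on $N_6$ and $N_5$ are 1 and 2. Using (1) and (2), we get
$$h^3(N_6)-h^2(N_6)=8,\qquad h^3(N_5)-h^2(N_5)=14 .$$
It therefore suffices to show that $h^3(N_6)\le8$ and $h^3(N_5)\le14$.

*Modular symbols.* Borel–Serre duality [BS] gives $H^3(\Delta,N)\cong(\mathrm{St}\otimes N)_\Delta$, where $\mathrm{St}$ is the Steinberg module of $\mathrm{SL}_3(\mathbb Q)$. By [AR], $\mathrm{St}$ is spanned by symbols $[a,b,c]$ indexed by bases of $\mathbb Z^3$. These are alternating, are unchanged when a vector changes sign, and satisfy
$$[a,b,c]+[b,d,c]+[d,a,c]=0\qquad\text{if } a+b+d=0. \tag{3.1}$$
Two bases that agree modulo 2 differ by an element of $\pm\Delta$, and $-1$ acts trivially on $\mathrm{St}\otimes N$ for our two modules.

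*The case $N=\mathbb Q$* (compare [LS]). In the coinvariants, a symbol depends only on the corresponding basis of $\mathbb F_2^3$. Fix $0\ne e\in\mathbb F_2^3$. If both $a$ and $b$ occur in the expansion of $e$ in the basis $(a,b,c)$, then (3.1) rewrites $[a,b,c]$ using bases in which that expansion is shorter. So the symbols $[e,b,c]$ span.

There are four possibilities for the complement $\langle b,c\rangle$. By (3.1), each contributes at most two dimensions. Hence $h^3(N_6)\le8$.

*The case $N=\mathrm{Sym}^2\mathbb Q^3$.* Changing the sign of a basis vector shows that $[a,b,c]\otimes ab=0$ in the coinvariants, and likewise for the other mixed monomials. So the coinvariants are spanned by the classes
$$x(a;b,c)=[a,b,c]\otimes a^2 .$$
These depend only on the basis modulo 2 and are antisymmetric in $b,c$. For $a+b+d=0$, put
$$y_a=x(b;a,c)-x(d;a,c),\quad y_b=x(d;b,c)-x(a;b,c),\quad y_d=x(a;d,c)-x(b;d,c).$$
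Tensoring (3.1) with $a^2=(b+d)^2$ gives $y_b+y_d=0$. By cyclic symmetry, $y_d+y_a=y_a+y_b=0$. Hence $y_a=y_b=y_d=0$.

It follows that $x(a;b,c)$ is unchanged by $a\mapsto a+b$ and, by antisymmetry, by $a\mapsto a+c$. It is therefore independent of $a$, and we call it $x(b,c)$. Tensoring (3.1) with $c^2$ gives
$$x(a,b)+x(b,d)+x(d,a)=0 .$$
So each of the seven two-dimensional subspaces of $\mathbb F_2^3$ contributes at most two dimensions. Hence $h^3(N_5)\le14$. ∎

## 4. Restriction to the zero-dimensional cusps

Let $\Gamma(n)\subset\mathrm{Sp}_6(\mathbb Z)$ be the principal congruence subgroup of level $n$. Let $A=\Gamma(4)\backslash\mathbb H_3$, and let $\iota:A\to A^*$ be its Satake compactification.

A boundary stratum $S$ of $A^*$ comes from an isotropic subspace $E\subset\mathbb Q^6$ of dimension $s\in\{1,2,3\}$. It is the Siegel modular variety of level 4 attached to $F=E^\perp/E$. The unipotent radical of the stabilizer of $E$ has Lie algebra
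$$\mathfrak n=(E\otimes F)\oplus Z,\qquad Z=\mathrm{Sym}^2E,$$
where $Z$ is central and $[e\otimes f,e'\otimes f']=\langle f,f'\rangle\, ee'$.

The Chevalley–Eilenberg complex of $\mathfrak n$ is the sum of the spaces $\bigwedge^a(E\otimes F)^*\otimes\bigwedge^bZ^*$. Its differential has bidegree $(2,-1)$. Write $H^{a,b}$ for its cohomology in bidegree $(a,b)$. Let $\Delta_s\subset\mathrm{SL}_s(\mathbb Z)$ be the principal congruence subgroup of level 4.

We use the following description of the boundary, due to Looijenga–Rapoport [LR], Harris–Zucker [HZ] and Burgos–Wildeshaus [BW, Theorem 2.6].

**Boundary theorem.** *The variation of mixed Hodge structure $R^m\iota_*\mathbb Q|_S$ is a successive extension of the variations attached to the $\mathrm{Sp}(F)$-modules*
$$H^r(\Delta_s,H^{a,b}),\qquad r+a+b=m .$$
*The displayed piece is pure of weight $a+2b$.*

For $s=3$, this is the Hochschild–Serre description of the cohomology of the stabilizer of $E$ in $\Gamma(4)$. In particular it is compatible with the action of the stabilizer of $E$ in $\mathrm{Sp}_6(\mathbb Z)$.

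**Proposition 4.1.** *The complexes $K_j$ satisfy:*

1. $H^0(K_j)=0$ for $1\le j\le5$, and $H^0(K_6)$ embeds $G$-equivariantly in $\Pi$.
2. $H^1(K_j)=0$ for $j\ge2$.
3. $H^2(K_j)=0$ for $j\ge5$.

*Proof.* Assume that
$$(c=0,\ j\ge1),\qquad(c=1,\ j\ge2),\qquad\text{or}\qquad(c=2,\ j\ge5),$$
and put $k=j+c$. In each case $j>c$, so $2j>k$.

*Step 1. The space $\mathrm{Gr}^W_{2j}H^k(A)$ injects into $\bigoplus_x\mathrm{Gr}^W_{2j}(R^k\iota_*\mathbb Q)_x$, where $x$ runs over the zero-dimensional cusps.*

We have $H^k(A)=H^k(A^*,R\iota_*\mathbb Q)$, and $A^*$ is compact. By the exact sequences of the stratification, it suffices to show that weight $2j$ does not occur in $H^k_c(S,R\iota_*\mathbb Q|_S)$ for any stratum $S$ of positive dimension. These sequences respect mixed Hodge structures by [S]. We also use the fact that $H^p_c$ with coefficients in a polarizable variation of weight $w$ has weights at most $p+w$ [S].

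For the open stratum, $H^k_c(A)$ has weights at most $k<2j$.

Now let $S$ have $s=1$ or $s=2$. Suppose that weight $2j$ occurs in
$$H^p_c\bigl(S,H^r(\Delta_s,H^{a,b})\bigr),\qquad p+r+a+b=k. \tag{4.1}$$
Then $2j\le p+a+2b$. This inequality can be rewritten in two ways:
$$2c\ge p+2r+a,\qquad j-c\le b-r. \tag{4.2}$$
In particular $b\ge1$. Also $p\ge1$, since $S$ is connected and not compact.

Suppose $s=1$. Then $b=1$. The group $H^{a,1}$ is the kernel of multiplication by the symplectic form on $\bigwedge^aF^*$. Since $\dim F=4$, it vanishes for $a\le1$. So $a\ge2$, and (4.2) gives $2c\ge3$. Hence $c=2$ and $j-c\ge3>b$, which contradicts (4.2).

Suppose $s=2$. The differential on $\bigwedge^bZ^*$ is the composite
$$\textstyle\bigwedge^bZ^*\to Z^*\otimes\bigwedge^{b-1}Z^*\to\bigwedge^2(E\otimes F)^*\otimes\bigwedge^{b-1}Z^*.$$
The first map is injective because $b\ge1$. The second is injective because the bracket maps onto $Z$. Hence $H^{0,b}=0$, and so $a\ge1$.

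If $r=0$, then $a$ must be even. Indeed, $\Delta_2$ is Zariski dense in $\mathrm{SL}(E)$, and $-1\in\mathrm{SL}(E)$ acts on $H^{a,b}$ by $(-1)^a$. So in all cases $2r+a\ge2$, and (4.2) again forces $c=2$.

Now $3\le j-c\le b-r$ and $b\le3$ give $b=3$, $r=0$ and $j=5$. Then $p+a=4$, so $p=a=2$. Since $S$ is a modular curve, (4.1) is now a space of monodromy coinvariants. By Zariski density it is isomorphic to the space of $\mathrm{SL}(E)\times\mathrm{SL}(F)$-invariants in $H^{2,3}$. But
$$\textstyle\bigwedge^2(E\otimes F)^*\otimes\bigwedge^3Z^*\cong\mathrm{Sym}^2E\oplus\mathrm{Sym}^2F$$
has no invariants. This contradiction completes Step 1.

*Step 2. Descent to level two.*

At a zero-dimensional cusp $x$, the boundary theorem gives
$$\mathrm{Gr}^W_{2j}(R^{j+c}\iota_*\mathbb Q)_x=H^c(\Delta_3,N_j).$$
Take invariants under the finite group $\Gamma(2)/\Gamma(4)$ in Step 1. Its orbits on the zero-dimensional cusps correspond to the 135 Lagrangians of $V$. The stabilizer of a cusp in $\Gamma(2)$ has a Levi factor containing $\Delta$. By Lemma 2.1 we obtain an injection
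$$H^c(K_j)\hookrightarrow H^c(\Delta,N_j)^{\oplus135}.$$
Lemma 3.1 now gives all the vanishing statements.

Finally, $N_6=\det^{-4}$ is trivial on $\mathrm{GL}_3(\mathbb Z)$. So for $(c,j)=(0,6)$ the target is the permutation representation $\Pi$. ∎

## 5. The last differential and the Tits building

For $0\le i\le3$ put
$$C_i=H^3(K_{i+3})=\operatorname{coker}\bigl(H^{i+1}(X_2)\to H^i(X_3)\bigr).$$
We omit Tate twists in this section.

Let $T_i$ be the order complex of the poset of nonzero isotropic subspaces of $V$ of dimension at most $i$. Put $B_i=\widetilde H_{i-1}(T_i)$. Then:

* $T_0$ is empty, and $B_0=\mathbb Q$.
* $T_1$ consists of 63 points, and $\dim B_1=62$.
* $T_2$ is a connected graph with $63+315$ vertices and 945 edges, so $\dim B_2=568$.
* $T_3$ is the Tits building of $G$. By the Solomon–Tits theorem its only reduced homology is $B_3$, which has dimension $2^9=512$ and is spanned by apartment classes.

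**Proposition 5.1.** *There are $G$-equivariant surjections $C_i\to B_i$ for $0\le i\le3$. They are isomorphisms for $i=0,1$.*

We will see in §6 that they are isomorphisms for all $i$.

### 5.1. Definition of the maps

The three cusps of $Y_P$ are labelled by the nonzero vectors of $P$. Taking residues identifies $H^1(Y_P)$ with
$$U_P=\Bigl\{\sum_{v\in P\setminus0}n_v[v]\ :\ n_v\in\mathbb Q,\ \sum n_v=0\Bigr\}.$$
By the Künneth formula, $H^i(X_3)$ is a sum of spaces $U_{P_1}\otimes\dots\otimes U_{P_i}$, one for each choice of a splitting and of $i$ of its planes. Reordering the factors introduces the sign of the permutation.

For linearly independent and pairwise orthogonal vectors $v_1,\dots,v_i$, define an $(i-1)$-chain of $T_i$ by
$$\{v_1,\dots,v_i\}=\sum_{\sigma\in S_i}\mathrm{sgn}(\sigma)\,\bigl(\langle v_{\sigma1}\rangle\subset\langle v_{\sigma1},v_{\sigma2}\rangle\subset\dots\subset\langle v_{\sigma1},\dots,v_{\sigma i}\rangle\bigr).$$
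For $i=0$ this means $1\in\mathbb Q$. The chain is alternating in its arguments. Its boundary is a signed sum of the chains obtained by omitting one argument. Since elements of $U_P$ have coefficient sum zero, the rule
$$[v_1]\otimes\dots\otimes[v_i]\longmapsto\{v_1,\dots,v_i\}$$
defines a $G$-equivariant map $\varphi_i:H^i(X_3)\to B_i$.

For a four-dimensional symplectic space $W$, the same rule defines a map $\varphi_i^W$ on $H^i(A_W\setminus M_W)$. Here $A_W\setminus M_W$ is the disjoint union of ten products $Y_{P'}\times Y_{P''}$, one for each splitting of $W$.

### 5.2. Genus two

Let $R^i(W)$ be the image of the residue map $H^{i+1}(M_W)\to H^i(A_W\setminus M_W)$.

**Lemma 5.2.** *We have $R^i(W)\subset\ker\varphi^W_i$ for $i=0,1,2$, with equality for $i=0,1$.*

*Proof.* We use the classical identification of the Igusa compactification of $\mathcal A_2[2]$ with $\overline{\mathcal M}_{0,6}$; see [LW] for the geometry of this threefold. Identify $W$ with the even subsets of $\{1,\dots,6\}$ modulo complementation.

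The 15 boundary divisors $D_{ab}=D_v$ correspond to the nonzero vectors $v=\{a,b\}$. Their complement is $A_W$. The ten divisors $D_{abc}$, which we call *product divisors*, are the closures of the surfaces $Y_{P'}\times Y_{P''}$. The cusp $v$ of a factor corresponds to the intersection with $D_v$.

Cohomology classes on $\mathcal M_{0,6}$ are represented by unique logarithmic forms on $\overline{\mathcal M}_{0,6}$. For a logarithmic $m$-form, write $\rho(D_1,\dots,D_m)$ for its iterated residue along $m$ boundary divisors that meet. This is a constant, and it is alternating in the divisors.

*The case $i=0$.* The nine-dimensional space $H^1(\mathcal M_{0,6})$ consists of the forms
$$\sum_{a<b}n_{ab}\,d\log(z_a-z_b),\qquad n_{ab}=n_{ba},\quad\sum_{b\ne a} n_{ab}=0\ \text{ for all }a .$$
The residue along $D_{abc}$ is $n_{ab}+n_{ac}+n_{bc}$. The sum of these residues over all triples is zero. For fixed $a,b$, their sum over $c$ is $2n_{ab}$. So the residue map is injective, and its image is the hyperplane $\ker\varphi_0^W\subset\mathbb Q^{10}$.

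*The case $i=1$.* Let $\omega$ be a logarithmic 2-form. The surface $D_{12}\cong\overline{\mathcal M}_{0,5}$ is a conic bundle over the moduli space $\overline{\mathcal M}_{0,4}$ of the points $3,4,5,6$. The four product divisors $D_{12c}$ cut out sections. The divisors $D_{34}$ and $D_{56}$ cut out the two components of a singular fibre, and similarly for the other two singular fibres.

The residue divisor
$$\Xi=\sum_D\rho(D_{12},D)\,(D\cap D_{12})$$
of the logarithmic 1-form $\mathrm{Res}_{D_{12}}\omega$ is numerically trivial. Intersecting $\Xi$ with a general fibre gives $\sum_c\rho(D_{12},D_{12c})=0$. This says that the vector $\{1,2\}$ has coefficient zero in $\varphi_1^W(\mathrm{Res}\,\omega)$. By symmetry, $R^1(W)\subset\ker\varphi_1^W$.

Suppose now that $\omega$ has zero residue along every product divisor. Intersecting $\Xi$ with the $(-1)$-curve $D_{12}\cap D_{34}$ gives
$$\rho(D_{12},D_{34})=\rho(D_{12},D_{56}).$$
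Call this number $\alpha_{12}$, and define $\alpha_{34}$ and $\alpha_{56}$ in the same way from the same three divisors. By antisymmetry, any two of these three numbers sum to zero, so all three vanish. Thus all double residues of $\omega$ vanish. The boundary divisors and $\overline{\mathcal M}_{0,6}$ are rational, so they carry no nonzero holomorphic forms of positive degree. Hence $\omega=0$.

Therefore $\dim R^1(W)=b_2(\mathcal M_{0,6})=26$. The image of $\varphi_1^W$ is spanned by the differences $\{u\}-\{v\}$ with $u\cdot v=1$. It has dimension 14, because for any two nonzero vectors there is a third pairing to 1 with both. So $\dim\ker\varphi_1^W=40-14=26$, and equality holds.

*The case $i=2$.* Let $\omega$ be a logarithmic 3-form, and let $L\subset W$ be a Lagrangian with nonzero vectors $v,w,w'$. Put
$$\beta(v,w)=\sum_D\rho(D,D_v,D_w),$$
where $D$ runs over the product divisors meeting the curve $D_v\cap D_w$. Up to an overall sign, the coefficient of the flag $\langle v\rangle\subset L$ in $\varphi_2^W(\mathrm{Res}\,\omega)$ is $\beta(v,w)+\beta(v,w')$.

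The only further boundary divisor meeting $D_v\cap D_w$ is $D_{w'}$. For example, $D_{12}\cap D_{34}$ meets $D_{125}$, $D_{126}$ and $D_{56}$. The residue theorem on the curves $D_v\cap D_w$ and $D_v\cap D_{w'}$ now gives
$$\beta(v,w)+\beta(v,w')=-\rho(D_{w'},D_v,D_w)-\rho(D_w,D_v,D_{w'})=0 .\qquad∎$$

### 5.3. Proof of Proposition 5.1

*The map $\varphi_i$ factors through $C_i$.* For each plane $P\subset V$, the product map $Y_P\times A_{P^\perp}\to X_2\cup X_3$ is proper and injective. It identifies $Y_P\times M_{P^\perp}$ with a component of $X_2$, and the complement with ten components of $X_3$. By naturality of the Borel–Moore boundary map, the image of $H^{i+1}(X_2)\to H^i(X_3)$ is
$$\sum_P\Bigl(1\otimes R^i(P^\perp)+U_P\otimes R^{i-1}(P^\perp)\Bigr). \tag{5.1}$$

By Lemma 5.2, $\varphi_i$ kills the first summand. For the second, let $0\ne v\in P$. Define a linear operator on isotropic flags of $P^\perp$, with $F_0=0$, by
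$$(F_1\subset\dots\subset F_m)\longmapsto\sum_{l=0}^m(-1)^l\bigl(F_1\subset\dots\subset F_l\subset F_l+\langle v\rangle\subset\dots\subset F_m+\langle v\rangle\bigr).$$
It sends $\{w_1,\dots,w_m\}$ to $\{v,w_1,\dots,w_m\}$. So $\varphi_i$ kills $U_P\otimes\ker\varphi_{i-1}^{P^\perp}$, which contains the second summand.

*The case $i=0$.* By (5.1) and Lemma 5.2, $C_0$ is spanned by the splittings of $V$, and two splittings that share a plane are identified. We must show that this generates a single equivalence class.

Let $G_0$ be the stabilizer of the class of $P_1\oplus P_2\oplus P_3$. It contains $\mathrm{Sp}(P_2\oplus P_3)$ and $\mathrm{Sp}(P_1\oplus P_2)$. Using these two groups in turn, any vector can be moved into $P_1$. So $G_0$ is transitive on nonzero vectors and contains a transvection. It then contains all transvections, and $G_0=G$. As $G$ is transitive on splittings, $C_0\cong B_0$.

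*The case $i=1$.* Let $\Theta$ be the graph on $V\setminus0$ in which $u$ and $v$ are adjacent when $u\cdot v=1$. Any two vertices have a common neighbour, so $\Theta$ is connected.

By the relations $U_P\otimes R^0(P^\perp)$, the class of $[u]-[v]\in U_{\langle u,v\rangle}$ in $C_1$ does not depend on the splitting containing $\langle u,v\rangle$. This gives a surjection from the space of 1-chains of $\Theta$ onto $C_1$. Its composite with $\varphi_1$ is the boundary map of $\Theta$, whose image is $B_1$. It remains to show that every cycle of $\Theta$ maps to zero in $C_1$.

Every triangle of $\Theta$ lies in a nondegenerate four-dimensional subspace $W$. It maps to zero because $R^1(W)=\ker\varphi_1^W$.

We show by induction on length that every cycle is a sum of triangles. We may assume that the cycle is simple, has no chord, and has length at least four. Take four consecutive vertices $v_1,\dots,v_4$. Any three of them include both an adjacent pair and an orthogonal pair, so no three of them sum to zero. Every linear relation among them therefore has an even number of terms. Hence there is a vector $w$ with $w\cdot v_l=1$ for $l=1,\dots,4$.

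If the length is four, the cycle is a sum of four triangles with vertex $w$. Otherwise, modulo triangles, we replace the path $v_1v_2v_3v_4$ by the shorter path $v_1wv_4$. This proves $C_1\cong B_1$.

*The case $i=2$.* For a basis $(u,a,b)$ of a Lagrangian, put
$$\tau(u,a,b)=\{u,a\}+\{a,b\}+\{b,u\}\in B_2 .$$
This is alternating in $u,a,b$. The complex $T_3$ is obtained from $T_2$ by coning off the incidence graphs of the Fano planes $\mathbb P(L)$, for $L$ Lagrangian. Since $H_1(T_3)=0$, the cycles in these graphs span $B_2$. By the Solomon–Tits theorem for $\mathrm{GL}_3(\mathbb F_2)$, the elements $\tau(u,a,b)$ therefore span $B_2$.

Choose $v\in\langle a,b\rangle^\perp$ with $u\cdot v=1$. Then choose $c\in\langle u,v\rangle^\perp$ with $a\cdot c=b\cdot c=1$. We have
$$\tau(u,a,b)-\tau(v,a,b)=\varphi_2\bigl(([u]-[v])\otimes([a]-[c])\bigr)+\varphi_2\bigl(([u]-[v])\otimes([c]-[b])\bigr).$$
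The same $v$ works for $u+a$ in place of $u$. Hence $\tau(u,a,b)\equiv\tau(u+a,a,b)$ modulo the image of $\varphi_2$.

Since $\tau$ is alternating, its class modulo the image is then invariant under all elementary changes of basis. These generate $\mathrm{GL}_3(\mathbb F_2)$, which contains the transpositions. So $\tau\equiv-\tau$, and hence $\tau\equiv0$. Thus $\varphi_2$ is surjective.

*The case $i=3$.* If $u_l,v_l$ $(l=1,2,3)$ is a symplectic basis, then $\varphi_3\bigl(\bigotimes_l([u_l]-[v_l])\bigr)$ is the class of the corresponding apartment. These classes span $B_3$. ∎

## 6. Proofs of the main results

**Proof of Theorem B.** Write $h^c_j=\dim H^c(K_j)$, so that
$$h_j^0-h_j^1+h_j^2-h_j^3=e_j .$$
We combine this with Propositions 4.1 and 5.1.

* For $j=0$ we have $h^0_0=1$.
* For $j=1$ we have $h^0_1=0$, so $h^1_1=1$.
* For $j=2$ we have $h_2^0=h_2^1=h_2^3=0$, so $h^2_2=106$.
* For $j=3$ we have $h_3^0=h_3^1=0$ and $h^3_3=1$, so $h^2_3=482$.
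* For $j=4$ we have $h_4^0=h_4^1=0$ and $h^3_4=62$, so $h^2_4=420$.
* For $j=5$ we have $h_5^0=h_5^1=h_5^2=0$, so $h^3_5=568$. In particular $C_2\cong B_2$.
* For $j=6$ we have $h^1_6=h^2_6=0$, so $h^3_6-h^0_6=377$. Since $h^3_6\ge512$ and $h^0_6\le135$, both bounds are equalities. Hence $H^0(K_6)\cong\Pi$ and $C_3\cong B_3$.

By Lemma 2.1, this gives the degrees, types and dimensions in the theorem.

By [BB, Table 1], the virtual representations $\sum_k(-1)^k\,\mathrm{Gr}^W_{2j}H^k(\mathcal A_3[2])$ are as follows.

| $j$ | virtual representation |
|---|---|
| 0, 1 | 1a |
| 2 | 1a + 105b |
| 3 | 1a − (27a + 35b + 210a + 210b) |
| 4 | 420a − (27a + 35b) |
| 5 | 120a + 168a + 280b |
| 6 | (1a + 15a + 35b + 84a) − 512a |

In each weight we found at most one nonzero group of even degree and at most one of odd degree. Their dimensions equal those of the positive and negative parts in this table. So no cancellation occurs, and the representations are as stated. ∎

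**Proof of Theorem A.** The residue map in degree $j$ is the differential $K_j^0\to K_j^1$. Its kernel $H^0(K_j)$ is zero for $1\le j\le5$ and is $\Pi$ for $j=6$.

By Lemma 2.1, $\mathrm{Gr}^W_{12}H^6(\mathcal M_3[2])\cong\Pi$. The other graded pieces of positive degree are the cokernels of the residue maps. In the representation ring of $G$ they are
$$\mathrm{Gr}^W_{2j}H^{j+1}(\mathcal M_3[2])=
\begin{cases}
H^{j-1}(\mathcal H_3[2])-H^j(\mathcal Q[2]), & 1\le j\le5,\\
H^5(\mathcal H_3[2])-H^6(\mathcal Q[2])+\Pi, & j=6 .
\end{cases}$$
By the table in §2, their dimensions are $1,\ 230,\ 2095,\ 7706,\ 12664,\ 7680$. Subtracting the corresponding rows of the tables for $\mathcal H_3[2]$ and $\mathcal Q[2]$ in [BB, §7] gives the stated representations.

A nonzero product of classes of positive degrees $a$ and $b$ would require $a,b\ge2$ and $a+b\le7$. Then $a,b\le5$, so the product would have weight $2(a+b)-4$. This weight does not occur in $H^{a+b}$. ∎

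**Proof of Corollary C.** The spaces $\mathcal S_3^-$, $\mathcal S_3^+$ and $\mathcal R_3$ are the quotients of $\mathcal M_3[2]$ by the stabilizers in $G$ of an odd quadratic form, an even quadratic form, and a nonzero vector. The corresponding permutation representations are [At]
$$1\mathrm a+27\mathrm a,\qquad 1\mathrm a+35\mathrm b,\qquad 1\mathrm a+27\mathrm a+35\mathrm b .$$
By Theorem A, these constituents occur in $H^*(\mathcal M_3[2])$ exactly as follows:

* 1a occurs once in each of $H^0$, $H^2$ and $\mathrm{Gr}^W_{12}H^6$;
* 27a occurs once, in $H^3$;
* 35b occurs once in each of $H^3$ and $\mathrm{Gr}^W_{12}H^6$.

Frobenius reciprocity gives the result. ∎

**Remark.** There are two independent numerical checks. First, the value $\dim C_2=568$ comes from the tables of [B1] and [BB], and it agrees with the first Betti number of the graph $T_2$. Second, the proof does not use [FP], yet the value $\dim H^7(\mathcal M_3[2])=7680$ is exactly their lower bound.

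## References

[AR] A. Ash, L. Rudolph, *The modular symbol and continued fractions in higher dimensions*, Invent. Math. 55 (1979).

[At] J. Conway, R. Curtis, S. Norton, R. Parker, R. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

[B1] O. Bergvall, *Equivariant cohomology of moduli spaces of genus three curves with level two structure*, Geom. Dedicata 202 (2019); arXiv:1704.04172.

[B2] O. Bergvall, *Arithmetic and topology of classical structures associated to plane quartics*, arXiv:2106.13072.

[BB] J. Bergström, O. Bergvall, *The equivariant Euler characteristic of $\mathcal A_3[2]$*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 20 (2020), 1345–1357; arXiv:1804.09628.

[BMS] H. Bass, J. Milnor, J.-P. Serre, *Solution of the congruence subgroup problem for $\mathrm{SL}_n$ $(n\ge3)$ and $\mathrm{Sp}_{2n}$ $(n\ge2)$*, Publ. Math. IHÉS 33 (1967).

[Br] K. Brown, *Complete Euler characteristics and fixed-point theory*, J. Pure Appl. Algebra 24 (1982).

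[BS] A. Borel, J.-P. Serre, *Corners and arithmetic groups*, Comment. Math. Helv. 48 (1973).

[BW] J. I. Burgos, J. Wildeshaus, *Hodge modules on Shimura varieties and their higher direct images in the Baily–Borel compactification*, Ann. Sci. École Norm. Sup. (4) 37 (2004), 363–413.

[FP] N. Fullarton, A. Putman, *The high-dimensional cohomology of the moduli space of curves with level structures*, J. Eur. Math. Soc. 22 (2020); arXiv:1610.03768.

[H] R. Hain, *The rational cohomology ring of the moduli space of abelian 3-folds*, Math. Res. Lett. 9 (2002).

[Ho] I. Horozov, *Euler characteristics of arithmetic groups*, Math. Res. Lett. 12 (2005).

[HZ] M. Harris, S. Zucker, *Boundary cohomology of Shimura varieties II. Hodge theory at the boundary*, Invent. Math. 116 (1994).

[L] E. Looijenga, *Cohomology of $\mathcal M_3$ and $\mathcal M_3^1$*, Contemp. Math. 150 (1993).

[LR] E. Looijenga, M. Rapoport, *Weights in the local cohomology of a Baily–Borel compactification*, Proc. Sympos. Pure Math. 53 (1991).

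[LS] R. Lee, R. Szczarba, *On the homology and cohomology of congruence subgroups*, Invent. Math. 33 (1976).

[LW] R. Lee, S. Weintraub, *Cohomology of $\mathrm{Sp}_4(\mathbb Z)$ and related groups and spaces*, Topology 24 (1985).

[S] M. Saito, *Mixed Hodge modules*, Publ. Res. Inst. Math. Sci. 26 (1990).

[T] O. Tommasi, *Cohomology of the moduli space of smooth plane quartic curves with an odd theta characteristic*, arXiv preprint, February 2010.
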